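\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{statement}[thm]{Statement}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{amalglemma}[thm]{Amalgamation Lemma}
\newtheorem{locklemma}[thm]{Locking Lemma}
\newtheorem{waitlemma}[thm]{Waiting Lemma}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ZFC}{{\tt ZFC}}
\newcommand{\MA}{{\tt MA}}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\rest}{{\restriction}}
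\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Changing the Height of an Automorphism Tower Again and Again with One Group of Size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in \ZFC\ that there is a centerless group of size $\aleph_1$ whose automorphism tower can be given any nonzero height by ccc forcing, and which keeps this property in every forcing extension preserving stationary subsets of $\omega_1$. No countable group has the property. With a larger group, the initial height can be prescribed as well.
\end{abstract}

\section{Introduction}

A centerless group $G$ may be identified with its group of inner automorphisms, and $\Aut(G)$ is again centerless. Repeating this step, with unions at limit ordinals, produces the automorphism tower
$$G=G_0\le G_1=\Aut(G_0)\le G_2=\Aut(G_1)\le\cdots\le G_\xi\le\cdots.$$
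Thomas \cite{Tho85} proved that the tower stops growing. The least $\xi$ with $G_{\xi+1}=G_\xi$ is its \emph{height} $\tau(G)$.

The height depends on the model of set theory in which it is computed. An outer automorphism stays outer, so a positive height cannot become $0$. Hamkins and Thomas \cite{HT} showed that consistently there is no other restriction, by forcing the following.

\begin{statement}\label{st}
Whenever $\alpha<\lambda$ are ordinals, some centerless group $G$ has $\tau(G)=\alpha$, while each $\beta$ with $0<\beta<\lambda$ is the value of $\tau(G)$ in an extension preserving cardinals and cofinalities.
\end{statement}

They asked whether one group of height $0$ can serve for all $\beta$ \cite[Question 1.5]{HT}. Fuchs and Hamkins replaced their generic Souslin trees by trees built from diamond sequences.

\begin{thm}[\cite{FH}]\label{fh}
Statement \ref{st} holds in $L$, and more generally whenever $2^{<\kappa}=\kappa$ and $\diamondsuit_{\kappa^+}(\{\delta:\operatorname{cf}\delta=\kappa\})$ hold for unboundedly many regular $\kappa$.
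\end{thm}

Fuchs and L\"ucke \cite{FL} went on to realize prescribed sequences of heights along suitably chosen chains of extensions and ground models. L\"ucke \cite{LuU} proved it consistent that the tower of a single group can be forced to be taller than any given ordinal.

In these results the group is prepared for particular forcing notions, and nothing is asserted about it after an unrelated forcing. We look for a group that is as small as possible, and whose sensitivity to forcing cannot be used up. Call a centerless group $G$ \emph{malleable} if for every nonzero ordinal $\beta$ some ccc notion of forcing makes $\tau(G)=\beta$. Call it \emph{persistently malleable} if it is malleable in every forcing extension that preserves stationary subsets of $\omega_1$. These extensions include the universe itself and all its ccc and proper extensions.

\begin{mainthm}\label{main}
The following are theorems of \ZFC.
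\begin{enumerate}
\item There is a persistently malleable group of size $\aleph_1$.
\item For every ordinal $\alpha$ there is a persistently malleable group $G$ with $\tau(G)=\alpha$ and $|G|\le|\alpha|+2^{\aleph_1}$.
\end{enumerate}
\end{mainthm}

Statement \ref{st} and a positive answer to the question of Hamkins and Thomas are special cases of part 2. The main points here are the persistence and the size $\aleph_1$. This size is optimal, since no countable group is malleable (Theorem \ref{ctble}). Persistence means that the height can be reset any number of times, with arbitrary ccc forcing in between (Corollary \ref{iter}). Our forcing adds reals, so it lacks the distributivity of the forcing in \cite{FH}.

Section \ref{forcing} constructs $\aleph_1$ many switches that can be opened and closed independently, in any of the extensions considered. Section \ref{groups} builds a group whose tower reads the switches and decodes from them a well-order of arbitrary length. Section \ref{last} treats iteration and optimality.

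Several ideas are borrowed. The normalizer tower technique is due to Thomas \cite{Tho85}. Just, Shelah and Thomas \cite{JST} obtained tall towers by generically embedding a group into a quotient of a symmetric group. Coding by $\omega_1$ many almost disjoint generic sets goes back to Harrington \cite{Har}, and the independent treatment of ladder systems on disjoint stationary sets to Shelah \cite{She}. Ascending series of triangular actions were recently used for automorphism towers by Halevi and Kaplan \cite{HK}.

\section{The Construction}\label{forcing}

Throughout, $V$ is the ground model, and ``almost all'' means all but finitely many. Fix in $V$ an index set $\Xi$ of size $\aleph_1$, and pairwise disjoint stationary sets $S_*$ and $S_a$ ($a\in\Xi$) of countable limit ordinals. For each countable limit ordinal $\delta$ fix an increasing cofinal map $\eta_\delta:\omega\to\delta$ and a real $r_\delta\in2^\omega$, the reals being distinct.

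Let $I=\omega\times\omega$. A subset of $I$ is \emph{thin} if it meets each column $\{n\}\times\omega$ in a finite set. For a model $W$, it is \emph{$W$-bounded} if it is contained in $\{(n,m):m\le g(n)\}$ for some $g\in\omega^\omega\cap W$.

In any extension, let $\cU_a$ consist of the thin sets $Y$ for which there is $u:\omega_1\times I\to2^{<\omega}$ such that, for every $\delta\in S_a$,
$$u(\eta_\delta(n),(n,m))=r_\delta\rest m\quad\text{for almost all }(n,m)\in Y.$$
Let $\cO_a$ be the ideal of thin sets that are almost disjoint from every member of $\cU_a$. We call the switch $a$ \emph{open} if $\cO_a$ has an infinite member, and \emph{closed} otherwise. All the forcing we need is contained in the next theorem.

\begin{thm}\label{switch}
Let $W$ be a forcing extension of $V$ in which $S_*$ and all $S_a$ are stationary, and let $\gamma$ be an ordinal. There is a ccc extension $W_1$ of $W$, containing functions $f_\zeta\in\omega^\omega$ for $\zeta<\gamma$ and sets $c_\nu(n)\subseteq n$ for $\nu<\omega_1$ and $n<\omega$, such that for every $O\subseteq\Xi$ in $W_1$ the following hold in some ccc extension $W'$ of $W_1$.
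\begin{enumerate}
\item There is an ideal $\cD$ of thin sets such that $\cO_a=\cD$ for all $a\in O$. It has an infinite member, and its members are almost disjoint from all $V$-bounded sets. The switches outside $O$ are closed.
\item For every finite $v\subseteq\gamma$ and every $\nu$, the map $\zeta\mapsto f_\zeta(n)$ is strictly increasing from $v$ into $c_\nu(n)$ for almost all $n$.
\item Suppose that $A_n\subseteq n$, and that for each $\nu$ we have $A_n\subseteq c_\nu(n)$ for almost all $n$. Then there is a finite $v\subseteq\gamma$ such that $A_n\subseteq\{f_\zeta(n):\zeta\in v\}$ for almost all $n$.
\end{enumerate}
\end{thm}

\noindent\emph{Remark.} An infinite member of $\cD$ cannot lie in $V$, so $W'$ has a new real.

\medskip\noindent\emph{Proof.}
First pass to a ccc extension $W_0$ of $W$ satisfying $\MA_{\aleph_1}$, and work there. Under $\MA_{\aleph_1}$, every coloring of a ladder system with countably many colors can be uniformized \cite{DS,EM}. So for each $g\in\omega^\omega$ there is $u_0:\omega_1\to2^{<\omega}$ such that, for every $\delta$, $u_0(\eta_\delta(n))=r_\delta\rest g(n)$ for almost all $n$. Taking $u(\xi,(n,m))=u_0(\xi)\rest m$, we see that
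\begin{equation}\label{bdd}
\text{in every extension of $W_0$, all $W_0$-bounded sets belong to each $\cU_a$.}
\end{equation}

We use Hechler forcing $\bD$ and two further kinds of partial order.

A condition in $\bS$ consists of a length $l<\omega$, finite sets $v\subseteq\gamma$ and $w\subseteq\omega_1$ with $|v|\le l$, functions $f_\zeta:l\to\omega$ for $\zeta\in v$, and sets $c_\nu(n)\subseteq n$ for $\nu\in w$ and $n<l$. A stronger condition extends all these data, subject to one requirement. At each new level $n\ge l$, the map $\zeta\mapsto f_\zeta(n)$ must be strictly increasing from the old set $v$ into $n$, with range contained in $c_\nu(n)$ for every $\nu$ in the old set $w$. Any condition can be lengthened, and any $\zeta$ or $\nu$ can be added to it. Thus $\bS$ adds objects satisfying statement 2.

A condition in $\bQ_a$ is a triple $(y,u,F)$. Here $y\in\omega^{<\omega}$, $u$ is a finite partial function from $\omega_1\times|y|$ to $2^{<\omega}$, and $F\subseteq S_a$ is finite. We require that for each $n\ge|y|$ the ordinals $\eta_\varepsilon(n)$, $\varepsilon\in F$, be distinct. A stronger condition $(y',u',F')$ extends all three components and satisfies
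$$u'(\eta_\varepsilon(n),n)=r_\varepsilon\rest y'(n)\quad\text{for }\varepsilon\in F\text{ and }|y|\le n<|y'|.$$
The sequence $y$ can be lengthened in any way we like, and after lengthening it enough we can add any member of $S_a$ to $F$. So the graph of the generic $y$ belongs to $\cU_a$. By genericity, it has infinite intersection with every infinite thin set of the model over which we force.

\begin{amalglemma}\label{amalg}
Let $\bP$ be a finite support product of $\bS$ and at most $\aleph_1$ factors of the form $\bQ_b$. Let $S\subseteq\omega_1$ be stationary and disjoint from the corresponding sets $S_b$, and let $p_\delta\in\bP$ for $\delta\in S$. Then there are $p'_\delta\le p_\delta$ and a stationary $S'\subseteq S$ with the following property. Whenever $\delta^*\in S'$ and $q\le p'_{\delta^*}$, the condition $q$ is compatible with $p'_\delta$ for all but countably many $\delta\in S'$.
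\end{amalglemma}

\begin{proof}
Obtain $p'_\delta$ by lengthening each coordinate $(y,u,F)$ of $p_\delta$ until $\eta_\varepsilon(n)>\delta$ for all $\varepsilon\in F\setminus\delta$ and $n\ge|y|$. This is possible because $\delta\notin F$.

Label the factors $\bQ_b$ injectively by countable ordinals, and do the same for the elements of $\gamma$ occurring in these conditions. The \emph{root} of $p'_\delta$ is the part involving only ordinals and labels below $\delta$. It consists of those elements of $v$ and $w$, and of the data $y$, $u\rest(\delta\times\omega)$ and $F\cap\delta$ in the coordinates labeled below $\delta$.

By Fodor's lemma there is a stationary $S'$ on which the root is constant and the $\bS$-coordinates are isomorphic over it. That is, for $\delta,\delta^*\in S'$ these coordinates have the same length, and there are an order preserving bijection $\zeta\mapsto\zeta^*$ between their sets $v$ and a bijection $\nu\mapsto\nu^*$ between their sets $w$, which fix the root and preserve the attached data.

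Let $q\le p'_{\delta^*}$. We may assume that the length of its $\bS$-coordinate is at least twice the size of its set $v$. Let $\delta\in S'$ exceed all countable ordinals and labels occurring in $q$. We extend $q$ to a condition below $p'_\delta$, without lengthening any of its coordinates.

In $\bS$, add each $\zeta$ and $\nu$ of $p'_\delta$ outside the root, with the data that $q$ attaches to $\zeta^*$ and $\nu^*$. The requirements of $p'_\delta$ are met, because they are copies of those of $p'_{\delta^*}$.

In a coordinate $(y,u,F)$ of $p'_\delta$ labeled below $\delta$, let $y^q$ be the corresponding sequence of $q$. Add $u$ and $F$ to $q$, together with the values $r_\varepsilon\rest y^q(n)$ at $(\eta_\varepsilon(n),n)$ for $\varepsilon\in F\setminus\delta$ and $|y|\le n<|y^q|$. No conflict arises: these pairs are distinct, they lie outside the domain of $u$, and their first coordinates exceed $\delta$. The requirements for $\varepsilon\in F\cap\delta$ are already met by $q$. The result is a condition, since from level $|y|$ on the new ladders lie above $\delta$ and those of $q$ lie below it.

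The remaining coordinates of $p'_\delta$ are outside the support of $q$, and we simply copy them.
\end{proof}

We continue with the proof of Theorem \ref{switch}. Let $\bP^+$ be the finite support product of $\bD$, $\bS$ and $\omega_1$ copies of each $\bQ_a$. Lemma \ref{amalg} with $S=S_*$ shows that the product without $\bD$ is ccc. Since $\bD$ is $\sigma$-centered, $\bP^+$ is ccc as well.

Let $W_1$ be the extension of $W_0$ by $\bD\times\bS$. Given $O\in W_1$, let $W'$ be the extension of $W_1$ by the product of the copies of $\bQ_a$ for $a\notin O$. This is a ccc extension. By forcing with the omitted factors, we may regard $W'$ as an inner model of an extension of $W_0$ by $\bP^+$. Let $\cD$ consist of the thin sets in $W'$ that are almost disjoint from all $W_0$-bounded sets. It contains the graph of the Hechler real.

\medskip\noindent\emph{Closed switches.}
Let $a\notin O$, and let $X\in W'$ be infinite and thin. By the ccc, $X$ lies in an extension of $W_1$ by countably many factors, and some copy of $\bQ_a$ is generic over that extension. So $X$ has infinite intersection with a member of $\cU_a$.

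\medskip\noindent\emph{Open switches.}
Let $a\in O$. By \eqref{bdd}, it suffices to show that every member of $\cU_a$ in $W'$ is $W_0$-bounded. We prove this in the larger extension obtained from all factors of $\bP^+$ except the copies of $\bQ_a$.

Suppose that a condition forces that $\dot u$ witnesses $\dot Y\in\cU_a$. For $\delta\in S_a$ choose a stronger condition $(d_\delta,p_\delta)$, with $d_\delta\in\bD$, and a number $n_\delta$, such that the condition forces
$$\dot u(\eta_\delta(n),(n,m))=r_\delta\rest m\quad\text{for all }(n,m)\in\dot Y\text{ with }n\ge n_\delta.$$
Since $\mathfrak b>\aleph_1$ in $W_0$, there is a stationary $S\subseteq S_a$ on which $n_\delta$ has a constant value $n^*$ and the $d_\delta$ have a common lower bound $d$. Apply Lemma \ref{amalg} to $\gen{p_\delta:\delta\in S}$, and fix $\delta^*\in S'$.

For each $n$, Fodor's lemma makes $\eta_\delta(n)$ constant on an uncountable subset of $S'$. Since the reals $r_\delta$ are distinct, this subset has two uncountable subsets on which $r_\delta\rest g(n)$ takes two different constant values, for a suitable number $g(n)$. By the lemma, $(d,p'_{\delta^*})$ forces that the generic filter contains $(d_\delta,p_\delta)$ for some $\delta$ in each of these two sets. It therefore forces $m<g(n)$ for all $(n,m)\in\dot Y$ with $n\ge n^*$. As $\dot Y$ is thin, it is forced to be $W_0$-bounded. This proves statement 1.

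\medskip\noindent\emph{Statement 3.}
It suffices to prove this in the extension by $\bP^+$. Suppose some condition forces that $\gen{\dot A_n}$ is a counterexample. Fix maximal antichains deciding the statements $k\in\dot A_n$, and choose $\nu$ occurring in the $\bS$-coordinate of none of their members. Take a stronger condition $p$, whose $\bS$-coordinate has data $l,v,w$ with $\nu\in w$, forcing $\dot A_n\subseteq c_\nu(n)$ for all $n\ge l$.

There are $p'\le p$, $n\ge l$ and $k$ such that $p'$ forces $k\in\dot A_n\setminus\{f_\zeta(n):\zeta\in v\}$. We may assume that the $\bS$-coordinate of $p'$ has length greater than $n$, and that $p'$ extends a member $q$ of our antichains forcing $k\in\dot A_n$. In $p'$, replace $c_\nu(n)$ by $\{f_\zeta(n):\zeta\in v\}$. The result still extends both $p$ and $q$, and it forces $k\in\dot A_n\setminus c_\nu(n)$. This contradiction completes the proof of Theorem \ref{switch}.\hfill$\Box$

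\section{Realizing heights}\label{groups}

For groups $K\le A$, the \emph{normalizer tower} $N_\xi=N_\xi(K,A)$ starts with $K$, takes normalizers in $A$ at successor steps, and takes unions at limits. Let $\hgt(K,A)$ be the least $\xi$ with $N_{\xi+1}=N_\xi$.

\begin{fact}\label{transfer}
Let $\cM\in V$ be an infinite structure with at most $|\cM|$ symbols, all unary or binary, and let $H\le\Aut(\cM)$ in $V$. There is a centerless group $G\in V$ of size $|\cM|+|H|$ such that $\tau(G)=\hgt(H,\Aut(\cM))$ in every forcing extension.
\end{fact}

For graphs this is in \cite[Section 2]{HT}, with the sizes given in \cite[Lemmas 1.6--1.8]{JST}. The group is $\mathrm{PGL}(2,k)\rtimes H$ for the Fried--Koll\'ar field $k$ of the graph. For a general $\cM$, name the symbols by the elements of a new well-ordered sort, which is rigid in every extension. Then use the standard bi-interpretation of a structure in a finite language with a graph \cite[Theorem 5.5.1]{Hod}.

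We use the following elementary observations freely.
\begin{itemize}
\item Normalizer towers commute with finite direct products, and with quotients by a normal subgroup contained in $K$.
\item A tower may be computed in any subgroup that contains all of it.
\item For finite $k$, the group $N_k$ contains the $k$th term of the upper central series of $A$.
\item Let $M$ be abelian and $Z\rtimes Q\le M\rtimes P$, with $Z\le M$ and $Q\le P$. Then $(m,g)$ normalizes $Z\rtimes Q$ if and only if
\begin{equation}\label{norm}
gZ=Z,\qquad g\text{ normalizes }Q,\qquad m-qm\in Z\text{ for all }q\in Q.
\end{equation}
\end{itemize}

For a set $J$ of ordinals, add two indices $\infty<\infty'$ above $J$. Let $\Gamma(J)$ be the group of upper unitriangular matrices over $\F_3$, indexed by $J\cup\{\infty,\infty'\}$, that have finitely many nonzero entries off the diagonal. For $J'\subseteq J$ we regard $\Gamma(J')$ as a subgroup of $\Gamma(J)$. All these groups contain the element $h=1+e_{\infty\infty'}$ of order $3$.

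\begin{lem}\label{tri}
If $\gamma\ge1$, then $\hgt(\gen h,\Gamma(\gamma))=1+\gamma$.
\end{lem}

\begin{proof}
The matrices that differ from $1$ only in the last column form a normal subgroup. The quotient is $M\rtimes U$, where $M$ has basis $\{e_\zeta:\zeta<\gamma\}$ and $U$ is the unitriangular group on $\gamma$. A matrix normalizes $\gen h$ exactly when its column $\infty$ is that of the identity. So $N_1$ is the preimage of $U$, and $N_1\ne\gen h$.

Let $M_\xi$ be spanned by the $e_\zeta$ with $\zeta<\xi$. For $\xi<\gamma$, we have $m-um\in M_\xi$ for all $u\in U$ exactly when $m\in M_{\xi+1}$. Indeed, if $m$ involves some $e_\zeta$ with $\zeta>\xi$, take $u=1+e_{\xi\zeta}$. By \eqref{norm}, $N_{1+\xi}$ is the preimage of $M_\xi\rtimes U$ for all $\xi\le\gamma$.
\end{proof}

\subsection*{Reading the switches}

We treat two cases together. In the \emph{small case}, $\cC$ is the set of columns of $I$. In the \emph{large case}, $\cC$ also contains the sets $\{(n,m):m\le g(n)\}$ for $g\in V$. In any extension, let $\cI$ be the ideal of sets almost disjoint from every member of $\cC$. Its members are thin, and in the models $W'$ of Theorem \ref{switch} we have $\cD\subseteq\cI$.

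For a group $F$, let $\widetilde F$ be the group of sequences $\gen{x^i:i\in I}$ in $F$ with support in $\cI$, where sequences that agree for almost all $i$ are identified.

Fix in $V$ a group $E$ of size at most $\aleph_1$, and subgroups $U_a\le E$ for $a\in\Xi$. For $x\in\widetilde E$ put $Y_a(x)=\{i:x^i\notin U_a\}$, and let
$$K=\{x:Y_a(x)\text{ is finite for all }a\},\qquad
\Delta=\{x:Y_a(x)\in\cO_a\text{ for all }a\}.$$
Thus a closed switch confines $\Delta$ to $U_a$, while an open switch lifts this restriction on the sets in $\cD$.

\begin{locklemma}\label{lock}
There are $\cM$ and $H$ as in Fact \ref{transfer} such that, in every model $W'$ as in Theorem \ref{switch},
$$\hgt(H,\Aut(\cM))=\begin{cases}1&\text{if }O=\emptyset,\\ 2+\hgt(K,\Delta)&\text{otherwise.}\end{cases}$$
In the small case, $\cM$ and $H$ have size $\aleph_1$. In the large case they have size at most $2^{\aleph_1}$, and $H=\Aut(\cM)$ holds in $V$.
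\end{locklemma}

\begin{proof}
Let $\mathfrak h$ be the group of $3\times3$ upper unitriangular matrices over $\F_3$, and let $d=1+e_{12}$. The centralizer $\mathfrak h_0$ of $d$ is an abelian normal subgroup of index $3$. Conjugation by $\operatorname{diag}(1,1,-1)$ is an automorphism $\iota$ that fixes $d$ and inverts $\mathfrak h/\mathfrak h_0$.

Let $\Omega$ be the disjoint union of the coset spaces $\Omega_a=E/U_a$, with base points $o_a$, and let $L=\bigoplus_\Omega\mathfrak h$. The group $E$ acts on $L$ by permuting the summands. The group $\Sigma=\bigoplus_{a\in\Xi}\mathbb Z/2$ acts too, its $a$th generator applying $\iota$ to the summands in $\Omega_a$. Put $E^+=L\rtimes(E\times\Sigma)$. Let $d_a$ be the copy of $d$ in the summand $o_a$, and let $D$ be the group generated by the $d_a$. It is abelian and commutes with $\Sigma$.

\medskip\noindent\emph{The structure.}
Consider triples $(k,g,u)$, multiplied coordinatewise. Here $k\in D$, and $g\in(E^+)^I$ has $\Sigma$-components $\sigma^i$. The entry $u$ is a family of vectors $u_a(\xi,i)$, for $a\in\Xi$, $\xi<\omega_1$ and $i\in I$, in the $\F_2$-space with basis $\{[t]:t\in2^{<\omega}\}$. Let $A$ be the group of triples satisfying the following.
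\begin{enumerate}
\item[(a)] For each $c\in\cC$, we have $g^i\in k\Sigma$ for almost all $i\in c$.
\item[(b)] The set $\{i:\sigma^i\ne0\}$ is thin.
\item[(c)] For $a\in\Xi$ and $\delta\in S_a$, we have $u_a(\eta_\delta(n),i)=\sigma^i_a\cdot[r_\delta\rest m]$ for almost all $i=(n,m)$.
\end{enumerate}

So $A$ is cut out of a product $\prod_jG_j$ of ground model groups by $\aleph_1+|\cC|$ conditions of the following form: for almost all members of some index set, the projection to a specified finite subproduct lies in a specified subgroup. Such a group is the automorphism group of one ground model structure $\cM$, in every extension. To build $\cM$, take a sort for each $G_j$, with the right translations. Add the specified finite subproducts and their left coset spaces, with the projection and quotient maps. For each condition, add the set of all choices of one coset per index in which almost all cosets are trivial, with the coordinate maps.

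An automorphism of $\cM$ acts on each $G_j$ by a left translation, and this determines its action on the other sorts. A system of left translations preserves the last sorts exactly when it satisfies the conditions. Hence $\Aut(\cM)=A$, and $|\cM|=\aleph_1+|\cC|$.

Let $A_0$ be the normal subgroup of triples with $k=1$, $\sigma=0$, $u=0$ and $g$ of finite support. Embed $D$ in $A$ by constant sequences. Let $B$ be the abelian group of triples with $k=1$ and all $g^i\in\Sigma$. Then
$$A/A_0=R\rtimes(D\times B),\qquad\text{where }R=\widetilde{L\rtimes E}.$$
For $b\in B$ let $Y_a(b)=\{i:\sigma^i_a=1\}$. By (b) and (c), these sets are exactly the members of $\cU_a$.

In the small case let $H=A_0D$. In the large case let $H$ be the group $A$ as computed in $V$. There $\cI$ contains only finite sets, so $H=A_0DB^V$. In this case $B^V$ centralizes $R$ in every extension, because a thin set in $V$ is contained in a member of $\cC$.

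\medskip\noindent\emph{The first step.}
Work in $W'$. The abelian group $D\times B$ normalizes $H/A_0$. An element of $R$ normalizes $H/A_0$ exactly when it centralizes $D$. Now $(l,x)\in L\rtimes E$ commutes with $d_a$ exactly when $x\in U_a$ and $l(o_a)\in\mathfrak h_0$.

It follows that $N_1$ contains $A_0$, $D$ and all sequences in $R$ with values in $\bigoplus_\Omega\mathfrak h_0$. In particular $N_1\ne H$, since $\cI$ has an infinite member. These elements generate the kernel of the natural map of $A$ onto
$$\widetilde M\rtimes(\widetilde E\times B),\qquad\text{where }M=\F_3[\Omega],$$
and we continue in this quotient. Here the $a$th generator of $\Sigma$ acts as $-1$ on $\F_3[\Omega_a]$.

For $m\in\widetilde M$, let $Y_a(m)$ be the set of $i$ for which $o_a$ has a nonzero coefficient in $m^i$. Put
$$Z_1=\{m:Y_a(m)\text{ is finite for all }a\},\qquad Z_2=\{m:Y_a(m)\in\cO_a\text{ for all }a\}.$$
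We have shown that $N_1=Z_1\rtimes(K\times B)$.

\medskip\noindent\emph{The later steps.}
For $x\in\widetilde E$ and $b\in B$,
\begin{equation}\label{Y}
Y_a(m-xm)\subseteq Y_a(x),\qquad Y_a(m-bm)=Y_a(m)\cap Y_a(b).
\end{equation}
So $B$ and $K$ leave $Z_1$ invariant, and $B$ and $\Delta$ leave $Z_2$ invariant. Conversely, given $x$ and $a$, let $m^i=(x^i)^{-1}o_a$ for $i\in Y_a(x)$, and $m^i=0$ otherwise. Then $m\in Z_1$ and $Y_a(xm)=Y_a(x)$. Hence the stabilizers of $Z_1$ and $Z_2$ in $\widetilde E$ are exactly $K$ and $\Delta$.

By \eqref{Y} and the definition of $\cO_a$, each of the two conditions ``$m-bm\in Z_1$ for all $b\in B$'' and ``$m-bm\in Z_2$ for all $b\in B$'' is equivalent to $m\in Z_2$. Also, $m-xm\in Z_1$ for all $x\in K$, and $m-xm\in Z_2$ for all $x\in\Delta$. So \eqref{norm} gives $N_2=Z_2\rtimes(K\times B)$ and then, by induction,
$$N_{2+\xi}=Z_2\rtimes(N_\xi(K,\Delta)\times B).$$
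Finally, $Z_2=Z_1$ if and only if $O=\emptyset$.
\end{proof}

\subsection*{Decoding a well-order}

It remains to choose $E$ and the $U_a$ so that $\hgt(K,\Delta)$ can be any ordinal. The switches will record the sets $c_\nu(n)$. Statement 3 of Theorem \ref{switch} refers to these sets only for almost all $n$, so we must make the tower ignore finitely many $n$. It will spend its first $\omega$ steps doing so.

Let $R_n=\F_3[z]/(z^{n+1})$. A \emph{cell} is a triple $b=(\nu,n,F)$ with $\nu<\omega_1$, $n<\omega$ and $\gen h\le F\le\Gamma(n)$. We call $\nu$ its \emph{block} and $n$ its \emph{level}. Let $M_b$ be the free $R_n$-module on $\Gamma(n)/F$, and let $e_b$ be the basis element given by the coset $F$. From now on, $M=\bigoplus_bM_b$. Three commuting groups act on $M$:
\begin{itemize}
\item $T=\bigoplus_n\Gamma(n)$, whose $n$th summand permutes the bases of the cells of level $n$;
\item an infinite cyclic group $\gen s$, where $s$ acts as $1+z$;
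\item $\Theta=\bigoplus_{\nu<\omega_1}\mathbb Z/2$, whose $\nu$th generator acts as $-1$ on block $\nu$ and trivially on the other blocks.
\end{itemize}
Let $P=M\rtimes(T\times\gen s\times\Theta)$, with elements written $(y,x,s^l,t)$. For $b=(\nu,n,F)$, let $P_b$ be the subgroup defined by $y_b\in R_ne_b$ and $x(n)\in F$.

A sequence $\gen{t^i}$ in $\Theta$ is \emph{null} if, for each $\nu$, we have $t^i_\nu=0$ for almost all $i$. A sequence $\gen{y^i}$ in $M$ is \emph{bounded} if some finite set of blocks supports almost all the $y^i$. We write $\Theta_0$ for the group of null sequences, and note the following.
\begin{equation}\label{null}
\parbox{0.85\textwidth}{If $y$ is bounded, then $ty=y$ for all $t\in\Theta_0$. If not, then $y-ty$ is unbounded for some $t\in\Theta_0$ supported within the support of $y$.}
\end{equation}
For the second assertion, choose distinct $i_j$ and distinct $\nu_j$ such that $y^{i_j}$ is nonzero in block $\nu_j$. Let $t^{i_j}$ be the $\nu_j$th generator, and let the other $t^i$ be trivial.

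Suppose we are given groups $\gen h\le F^\nu_n\le\Gamma(n)$, such that for each $n$ some $F^\nu_n$ equals $\gen h$. Call the cells $(\nu,n,F^\nu_n)$ \emph{active}. For a countably infinite set $X$, let a hat denote the group of $X$-indexed sequences modulo finite differences, and define
\begin{align*}
\Delta_X&=\{(y,x,s^l,t)\in\widehat P: t\text{ is null, and }\forall\text{ inactive }b\ \forall^\infty i\ \ y^i_b=0\},\\
K_X&=\{g=(y,x,s^l,t)\in\Delta_X: y\text{ is bounded, and }\forall b\ \forall^\infty i\ \ g^i\in P_b\},\\
C^*&=\{x\in\widehat T:\forall^\infty n\ \forall^\infty i\ \ x^i(n)\in\gen h\},\\
\Gamma^*&=\{x\in\widehat T:\forall\nu\ \forall^\infty n\ \forall^\infty i\ \ x^i(n)\in F^\nu_n\}.
\end{align*}
Here $\forall^\infty$ means ``for almost all''.

\begin{waitlemma}\label{wait}
$\hgt(K_X,\Delta_X)=\omega+\hgt(C^*,\Gamma^*)$.
\end{waitlemma}

\begin{proof}
We may take $X=\omega$. For $m<\omega$, let $L_m$ consist of the bounded $y\in\Delta_X\cap\widehat M$ such that, for each cell $b$ of any level $n$, we have $z^my^i_b\in R_ne_b$ for almost all $i$. Let $C_m$ consist of the $x\in\widehat T$ such that, for each $n\ge m$, we have $x^i(n)\in\gen h$ for almost all $i$. Put $L^*=\bigcup_mL_m$ and $Q=\widehat{\gen s}\times\Theta_0$. Then $C^*=\bigcup_mC_m$ and $K_X=L_0\rtimes(C_0\times Q)$.

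The group $\Gamma^*$ leaves $L^*$ invariant. To see this, let $y\in L_m$ and $x\in\Gamma^*$. Choose $m'\ge m$ so that, for the finitely many blocks $\nu$ supporting $y$ and for each $n\ge m'$, we have $x^i(n)\in F^\nu_n$ for almost all $i$. Since $z^{m'}$ annihilates the levels below $m'$, we get $xy\in L_{m'}$.

\medskip\noindent\emph{Upper bounds.}
Suppose that $K_X\le N\le\Delta_X$ and $N\cap\widehat M\subseteq L^*$. Let $(y,x,q)$ normalize $N$, where $q\in Q$. Taking commutators with $\Theta_0$ and $s$, we find that $N\cap\widehat M$ contains $zy$ and all $y-ty$ for $t\in\Theta_0$. So $y$ is bounded by \eqref{null}, and $y\in L^*$.

For each $\nu$, the sequence $w^i=\sum_{n\le i}e_{(\nu,n,F^\nu_n)}$ lies in $L_0$. Hence $xw\in N\cap\widehat M$, say $xw\in L_m$. For $n\ge m$ we have $z^m\ne0$ in $R_n$, so $x^i(n)\in F^\nu_n$ for almost all $i$. Therefore $x\in\Gamma^*$.

If $N\cap\widehat M\subseteq L_m$, the same argument gives $y\in L_{m+1}$. It also gives $x\in C_m$, since the same $m$ now works for every $\nu$. By induction, the whole tower lies in $L^*\rtimes(\Gamma^*\times Q)$, and
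\begin{equation}\label{fin}
y\in L_m\text{ and }x\in C_m\quad\text{whenever }(y,x,q)\in N_m,\ m<\omega.
\end{equation}

\medskip\noindent\emph{Lower bounds.}
We show that $N_\omega$ contains $C^*$ and $L^*$. Let $P_{<n}$ be the part of $M\rtimes T$ on levels below $n$. It lies in a finite term of the upper central series of $M\rtimes(T\times\gen s)$. Indeed, that group acts on the $\F_3$-space $P_{<n}\cap M$ through a finite $3$-group, and modulo this space $P_{<n}$ is a finite $3$-group and a direct factor. The tower can be computed among the elements with bounded $y$, and there $\Theta_0$ is central. So $N_\omega$ contains every element of $\Delta_X$ that has bounded $y$ and values in some $P_{<n}$. Each member of $C_m$ is the product of such an element and a member of $C_0$. Hence $C^*\subseteq N_\omega$.

It remains to treat $y\in L_m$, and we may now assume that $y$ vanishes on the levels below $m+2$. Let $J$ be the ideal generated by $z$ and $h-1$ in the commutative ring $\F_3[z][\gen h]$, which acts on every $M_b$. Let $L^{(j)}$ consist of the bounded $y'\in\Delta_X\cap\widehat M$ that vanish on the levels below $m+2$ and satisfy, for each cell $b$ of any level $n$,
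$$J^j(y')^i_b\subseteq R_ne_b\quad\text{for almost all }i.$$
Since $(h-1)^3=0$, we have $J^{m+2}\subseteq(z^m)$, and so $y\in L^{(m+2)}$.

We claim that $L^{(j)}\subseteq N_j$ for $j\le m+2$. This is clear for $j=0$. Let $j<m+2$, $y'\in L^{(j+1)}$ and $(y'',x,q)\in N_j$. By \eqref{fin}, on each cell of level at least $m+2$, the element $x^iq^i$ acts for almost all $i$ as a product of powers of $h$ and $s$. Such a product is congruent to $1$ modulo $J$. So the commutator $y'-xqy'$ lies in $L^{(j)}\subseteq N_j$, and $y'\in N_{j+1}$. This proves the claim.

We conclude that $N_\omega=L^*\rtimes(C^*\times Q)$, and therefore
$$N_{\omega+\xi}=L^*\rtimes(N_\xi(C^*,\Gamma^*)\times Q).$$
By \eqref{fin} the tower does not stop before $\omega$, because $C_m\ne C^*$.
\end{proof}

\begin{lem}\label{decode}
For every ordinal $\rho$ there are an ordinal $\gamma$ and a choice of groups $F^\nu_n$ as above, in the model $W_1$ of Theorem \ref{switch}, such that $\hgt(C^*,\Gamma^*)=\rho$ in each of the models $W'$.
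\end{lem}

\begin{proof}
Changing finitely many $F^\nu_n$ for each $\nu$ does not affect $\Gamma^*$. So we can always arrange that $F^\nu_n=\gen h$ for $n\le\nu<\omega$, and we ignore this requirement. We compute modulo the normal subgroup
$$T_0=\{x\in\widehat T:\forall^\infty n\ \forall^\infty i\ \ x^i(n)=1\}\le C^*.$$
For $\rho=0$ take $F^\nu_n=\gen h$. For $\rho=1$ take $F^\nu_n=\gen{h,\,1+e_{0\infty'}}$ for $n\ge1$. Then $\Gamma^*/T_0$ is abelian and larger than $C^*/T_0$.

Otherwise $\rho=1+\gamma$ with $\gamma\ge1$, and we take $F^\nu_n=\Gamma(c_\nu(n))$. For $C\le\Gamma(\gamma)$, let $C^\sharp$ be the group of functions $\varphi:\omega\times\omega\to C$ with finite range. Two functions are identified if $\forall^\infty n\,\forall^\infty i$ they agree at $(n,i)$. Testing against constant functions shows that the normalizer of $C^\sharp$ in $\Gamma(\gamma)^\sharp$ is $N_{\Gamma(\gamma)}(C)^\sharp$. Since ranges are finite, $\sharp$ also commutes with increasing unions. By Lemma \ref{tri}, $\hgt(\gen h^\sharp,\Gamma(\gamma)^\sharp)=\rho$.

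Each $\varphi\in\Gamma(\gamma)^\sharp$ takes its values in $\Gamma(v)$ for some finite $v\subseteq\gamma$. For almost all $n$, the map $\zeta\mapsto f_\zeta(n)$ induces an embedding $\pi_n:\Gamma(v)\to\Gamma(n)$ fixing $h$. Put $x^i(n)=\pi_n(\varphi(n,i))$ for such $n\le i$, and $x^i(n)=1$ otherwise. By statement 2 of Theorem \ref{switch}, this defines an embedding of $\Gamma(\gamma)^\sharp$ into $\Gamma^*/T_0$, which carries $\gen h^\sharp$ onto $C^*/T_0$.

To see that it is onto, take $x\in\Gamma^*$ and let
$$A_n=\{k<n:x^i(n)\notin\Gamma(n\setminus\{k\})\text{ for infinitely many }i\}.$$
For each $n$ we have $x^i(n)\in\Gamma(A_n)$ for almost all $i$. For each $\nu$ we have $A_n\subseteq c_\nu(n)$ for almost all $n$. Statement 3 gives a finite $v$ with $\Gamma(A_n)\le\pi_n[\Gamma(v)]$ for almost all $n$. So $xT_0$ is in the image.
\end{proof}

\subsection*{Proof of the Main Theorem}

Let $M'=\bigoplus_b\F_3[P/P_b]$, and let $e'_b$ be the basis vector given by the coset $P_b$. Put
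$$E=E_1\times E_2,\qquad E_1=\Gamma(\omega),\qquad E_2=M'\rtimes P.$$
Write the elements of $E_2$ as $(m,g)$ with $g=(y,x,s^l,t)$. We index the following $\aleph_1$ subgroups of $E$ by $\Xi$. Each is described by a condition on one factor, the other factor being unrestricted.
\begin{enumerate}
\item[(0)] The group $E$ itself.
\item[(1)] For each $k<\omega$, the subgroup $H_k=N_k(\gen h,E_1)$ of $E_1$.
\item[(2)] For each cell $b$, the subgroup of $E_2$ given by $m_b\in\F_3e'_b$ and $g\in\Theta$.
\item[(3)] For each $\nu$, the subgroup of $E_2$ given by $t_\nu=0$.
\item[(4)] For each cell $b$, the subgroup of $E_2$ given by $y_b=0$.
\end{enumerate}
Take $\cM$ and $H$ from Lemma \ref{lock}. We have $K=K_1\times K_2$ and $\Delta=\Delta_1\times\Delta_2$, where $\Delta_j=K_j$ if all switches belonging to $E_j$ are closed.

Let $W$ preserve stationary subsets of $\omega_1$, and let $\beta\ge1$. We choose $\gamma$ and $O$ in Theorem \ref{switch} so that $\hgt(H,\Aut(\cM))=\beta$ in the ccc extension $W'$ of $W$. The choice of $\gamma$ matters only in the last case.

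\medskip\noindent\emph{Case 1:} $\beta=1$. Take $O=\emptyset$.

\medskip\noindent\emph{Case 2:} $\beta=2+k$ with $k<\omega$. Open the switch (0) and the switches of $H_j$ for $j<k$. Then $K_1=\widetilde H_0$, and $\Delta_1$ consists of the $x\in\widetilde H_k$ with $x^i\in H_0$ outside a set in $\cD$. For $j\le k$ we have $N_j(K_1,\Delta_1)=\Delta_1\cap\widetilde H_j$. Indeed, if $x\in\Delta_1$ and $x^i$ fails to normalize $H_j$ for infinitely many $i$, then these $i$ form a set in $\cD$, and on that set we can choose witnesses in $H_j$ coordinatewise. The $H_j$ increase strictly by Lemma \ref{tri}. So $\hgt(K,\Delta)=k$, and Lemma \ref{lock} gives height $\beta$.

\medskip\noindent\emph{Case 3:} $\beta=\omega+\rho$. Choose $\gamma$ and the $F^\nu_n$ by Lemma \ref{decode}. Open all switches of type (2), and those of type (4) that belong to active cells. Then $K_2=Z\rtimes\Theta_0$ and $\Delta_2=Z'\rtimes\Delta_P$, where $\Theta_0$ now denotes the null sequences in $\widetilde\Theta$, and
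\begin{align*}
Z&=\{m\in\widetilde{M'}:\{i:m^i_b\notin\F_3e'_b\}\text{ is finite for all }b\},\\
Z'&=\{m\in\widetilde{M'}:\{i:m^i_b\notin\F_3e'_b\}\in\cD\text{ for all }b\}.
\end{align*}
The group $\Delta_P$ consists of the $g\in\widetilde P$ that satisfy the two conditions defining $\Delta_X$ and have $\{i:g^i\notin\Theta\}\in\cD$.

Apply \eqref{norm} to $K_2$. An element $g\in\Delta_P$ leaves $Z$ invariant exactly when, for each $b$, we have $g^i\in P_b$ for almost all $i$. By \eqref{null}, it normalizes $\Theta_0$ exactly when its component $y$ is bounded. Let $K_P$ be the group of $g\in\Delta_P$ with both properties. If $b$ is in block $\nu$, all generators of $\Theta$ but the $\nu$th act trivially on $P/P_b$. So $m-tm\in Z$ for all $m\in Z'$ and $t\in\Theta_0$. Hence $N_1(K_2,\Delta_2)=Z'\rtimes K_P$, and from there on the tower is the preimage of the tower of $K_P$ in $\Delta_P$.

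For each infinite $X\in\cD$, the elements of $\Delta_P$ supported in $X$ form a direct factor $\Delta_X$. The group $K_P$ splits accordingly, with factor $K_X$. Every element of $\Delta_P$ is the product of a member of some such $\Delta_X$ and a member of $\Theta_0\le K_P$ supported outside $X$. So $\hgt(K_P,\Delta_P)$ is the common value of the $\hgt(K_X,\Delta_X)$, which is $\omega+\rho$ by Lemmas \ref{wait} and \ref{decode}. By Lemma \ref{lock}, the height is $2+1+\omega+\rho=\beta$.

\medskip
Fact \ref{transfer} now gives part 1 of the Main Theorem in the small case, and part 2 for $\alpha=0$ in the large case.

For $\alpha=1+\rho$ we add a component that has height $\alpha$ in $V$ and height $1$ once there is a new real. Thomas \cite{Tho98} found a group with this behavior for $\alpha=2$. Let $\Lambda=\Gamma(\rho)$ and $C=N_\Lambda(\gen h)$. Then $C\ne1$ and $\hgt(C,\Lambda)=\rho$, by Lemma \ref{tri} if $\rho\ge1$ and trivially if $\rho=0$. Let $\Pi=\mathrm{Sym}(3)^\omega$ and
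$$A'=\Pi^{\Lambda/C}\rtimes\Lambda.$$
In every extension, $A'$ is the automorphism group of the following structure $\cM'\in V$. Take $\Lambda$ with its right translations and its map onto $\Lambda/C$. To each coset attach $\omega$ many three-element sets, labeled by the natural numbers.

Let $H'$ be the copy of $\Pi^V$ at the coset $o=C$. An element of $\Pi$ is determined by its conjugation action on the constant sequences, so $\Pi^V$ is self-normalizing in $\Pi$. Therefore
$$N_1(H',A')=\{(y,\lambda):\lambda\in C,\ y(o)\in\Pi^V\}\ne H'.$$
In $V$ this group is $\Pi^{\Lambda/C}\rtimes C$, so $\hgt(H',A')=1+\rho$.

Now suppose there is a new real, so that $\Pi\ne\Pi^V$. An element $(y,\lambda)$ normalizing $N_1$ also normalizes $N_1\cap\Pi^{\Lambda/C}$. Since $o$ is the only coordinate at which this intersection is restricted, $\lambda\in C$, and then $y(o)\in\Pi^V$. So $\hgt(H',A')=1$.

Apply Fact \ref{transfer} to $H\times H'$ and the disjoint union of $\cM$ and $\cM'$, with a predicate separating the two, taking $\cM$ and $H$ from the large case. The height is $\max(0,\alpha)=\alpha$ in $V$, and $\max(\beta,1)=\beta$ in $W'$. The size is at most $|\alpha|+2^{\aleph_1}$. This completes the proof of the Main Theorem.\hfill$\Box$

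\section{Realizing sequences of heights}\label{last}

Since the group never loses its malleability, we can iterate without choosing it in view of the heights to come.

\begin{cor}\label{iter}
Let $G$ be either of the groups of the Main Theorem. For every sequence $\gen{\beta_\xi:\xi<\theta}$ of nonzero ordinals there is a finite support ccc iteration $\gen{\bP_\xi:\xi\le\theta}$ such that $\bP_{\xi+1}$ forces $\tau(G)=\beta_\xi$ for each $\xi<\theta$. Arbitrary ccc forcing may be inserted before each step.
\end{cor}

\begin{proof}
Each stage of such an iteration is ccc, so it preserves stationary sets and $G$ is malleable there.
\end{proof}

The size $\aleph_1$ cannot be lowered. The next theorem is a form of L\"ucke's absoluteness result for the first three stages of the tower \cite{LuS}, and we include a short proof.

\begin{thm}\label{ctble}
If $G$ is a countable centerless group, then the statement $\tau(G)\ge2$ is absolute to all forcing extensions. In particular, $G$ is not malleable.
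\end{thm}

\begin{proof}
Let $A=\Aut(G)$, a Polish group. Since $G$ has trivial centralizer in $A$, an automorphism of $A$ is inner exactly when it maps $G$ onto itself. So $\tau(G)\ge2$ holds if and only if there is an embedding $\psi:G\to A$ with $\psi[G]\ne G$ such that $\psi[G]$ is normal in $A$ and each automorphism of $\psi[G]$ is induced by a unique element of $A$. The set of parameters for which a Borel condition has a unique solution is $\mathbf\Pi^1_1$ \cite[Theorem 18.11]{Kec}. The whole statement is therefore $\mathbf\Sigma^1_2$, and Shoenfield's theorem applies.
\end{proof}

The larger size in part 2 of the Main Theorem is also unavoidable in \ZFC. Assume $\MA+\neg{\tt CH}$, so that $2^{\aleph_1}=2^{\aleph_0}$, and let $|G|<2^{\aleph_0}$. Suppose a ccc forcing adds an outer automorphism of $G$. Take a filter that decides its values, its inverse values, and for each inner automorphism a point where the two differ. This filter yields an outer automorphism in $V$. So for $\alpha=0$ the bound $2^{\aleph_1}$ is exact in these models.

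By Theorem \ref{ctble}, the group of size $\aleph_1$ ceases to be malleable when $\omega_1$ is collapsed. Our proof of persistence needs the sets $S_*$ and $S_a$ to remain stationary, and we have not been able to cover the remaining extensions.

\begin{question}
Is there a group of size $\aleph_1$ that is malleable in every forcing extension preserving $\omega_1$?
\end{question}

\end{document}
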